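\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title[Jacobians of bi-Sobolev homeomorphisms]
{Jacobians of bi-Sobolev homeomorphisms:\\
a short proof in the borderline case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 4$, $p=[n/2]$ and $q=n-1-p$. Goldstein and Haj\l{}asz showed that
a sense preserving homeomorphism $f\in W^{1,p}$ with $f^{-1}\in W^{1,q}$ has
non-negative Jacobian a.e., provided that $f$ takes almost every $p$-sphere to
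an $\cH^{p+1}$-null set, or $f^{-1}$ takes almost every $q$-sphere to an
$\cH^{q+1}$-null set. We give a short, self-contained proof of this theorem.
It rests on one estimate, which comes from applying the area formula to the
straight-line homotopy and averaging over translates of two linked spheres.
\end{abstract}

\maketitle

\section{Introduction and results}

The sign of the Jacobian $J_f=\det Df$ tells us whether a diffeomorphism keeps
the orientation. For a homeomorphism between domains in $\R^n$ this role is
played by the topological degree, which makes the homeomorphism either
\emph{sense preserving} or \emph{sense reversing}, see Section~\ref{S:link}.
A Sobolev homeomorphism has both a degree and a Jacobian, and it is not obvious
that their signs agree. The problem of whether its Jacobian can take both signs
on sets of positive measure was posed by Haj\l{}asz in 2001.

The answer depends on how the Sobolev exponent compares with $[n/2]$, the
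integer part of $n/2$. The positive result is due to Hencl and Mal\'y \cite{HM}.

\begin{theorem}
\label{T:HM}
Suppose that $n\leq 3$ and $p\geq 1$, or that $n\geq 4$ and $p>[n/2]$. Then
every sense preserving homeomorphism of class $W^{1,p}_{\rm loc}$ between
domains in $\R^n$ satisfies $J_f\geq 0$ a.e.
\end{theorem}

For $n\geq 4$ and $1\leq p<[n/2]$ the Jacobian can change sign. This was shown
by Hencl and Vejnar \cite{HV} for $p=1$, and by Campbell, Hencl and Tengvall
\cite{CHT} in the whole range. One exponent remains, and it is listed as open
in \cite{Hencl,Petr}.

\begin{question}
\label{Q}
For $n\geq 4$, can the Jacobian of a $W^{1,[n/2]}_{\rm loc}$ homeomorphism
between domains in $\R^n$ change sign?
\end{question}

Goldstein and Haj\l{}asz \cite{GH} obtained the following partial answer. Our
purpose is to give a simpler proof of it.

\begin{theorem}
\label{main}
Let $n\geq 4$, $p=[n/2]$ and $q=n-1-p$. Suppose that $f$ is a sense preserving
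homeomorphism of a domain $\Omega\subset\R^n$ onto $f(\Omega)\subset\R^n$, that
$$
f\in W^{1,p}_{\rm loc}(\Omega,\R^n),\qquad
f^{-1}\in W^{1,q}_{\rm loc}(f(\Omega),\R^n),
$$
and that at least one of the following holds:
\begin{enumerate}
\item[(a)] $\cH^{p+1}(f(\Sigma))=0$ for almost every $p$-dimensional sphere
$\Sigma\subset\Omega$;
\item[(b)] $\cH^{q+1}(f^{-1}(\Sigma))=0$ for almost every $q$-dimensional
sphere $\Sigma\subset f(\Omega)$.
\end{enumerate}
Then $J_f\geq 0$ almost everywhere in $\Omega$.
\end{theorem}

\begin{remark}
A $k$-dimensional sphere is determined by the $(k+1)$-dimensional subspace to
which it is parallel, its center and its radius. As in \cite{GH}, ``almost
every'' refers to the product measure on $G(k+1,n)\times\R^n\times(0,\infty)$,
where $G(k+1,n)$ is the Grassmannian. It is shown in \cite{GH} that (a) holds
when $f$ is H\"older continuous, and (b) when $f^{-1}$ is.
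\end{remark}

The linking number was brought to this problem in \cite{HM}. We also keep the
geometric scheme of \cite{GH}, which is as follows. One blows up $f$ and
$f^{-1}$ together at a point where $J_f<0$. After a linear change of variables
this gives a sense reversing homeomorphism $u$ such that $u$ and $u^{-1}$ are
close to the identity in an integral sense. If $S$ and $T$ are linked spheres
in general position, homotopies of small volume show that both $(u(S),T)$ and
$(S,u^{-1}(T))$ have the same linking number as $(S,T)$. This is impossible,
because $u$ carries the second pair to the first.

What changes is the analysis. In \cite{GH} the homotopies are built from an
extension theorem, from $W^{1,k}$ on a $k$-sphere to $W^{1,k+1}$ on a cylinder.
The spheres are then selected by Sobolev slicing, Egorov's theorem and a
Borel--Cantelli argument, and the blow-up relies on a chain rule for Sobolev
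mappings. We need none of these. The straight-line homotopy is good enough,
because only a piece of bounded length of each of its segments can reach the
other sphere. This gives Proposition~\ref{P:main}, an inequality for the measure
of the set of translates with the wrong linking number. The inequality survives
mollification, so only smooth maps are ever differentiated along spheres. It
involves only the set where $u$ is far from the identity, so the blow-up
reduces to a $C^1$ approximation and the Lebesgue differentiation theorem.

Estimating the volume of an affine homotopy and averaging over translations are
classical devices from the theory of currents, see \cite{FF} and
\cite[4.1.9]{Federer}. Integrating the gradient, along a family of links, over
the set where a map is far from its linearization is an idea found in
\cite{Petr}, which builds on \cite{HM,HO}.

Section~\ref{S:prelim} contains the tools, with proofs, and
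Section~\ref{S:proof} combines them to prove Theorem~\ref{main}.

We write $\B(x,r)$ for an open ball in $\R^n$ and put $\B_r=\B(0,r)$. The symbol
$|\cdot|$ stands for the Lebesgue measure of a set, the length of a vector or
the operator norm of a matrix, and $\cH^k$ is the Hausdorff measure. Constants
$C$ depend only on $n$ unless we say otherwise.

\section{Preliminaries}
\label{S:prelim}

In this section $p$ and $q$ are any positive integers with $p+q=n-1$.

\subsection{The linking number}
\label{S:link}

We use only the basic properties of the degree, see \cite{OR}. By the degree of
a continuous map $F$ from a closed, connected, oriented $(n-1)$-manifold to
$\R^n\setminus\{0\}$ we mean the degree of the map $F/|F|$ into $\Sph^{n-1}$. It
is invariant under homotopies that omit $0$, and hence under small uniform
perturbations. A homeomorphism $h$ between domains in $\R^n$ is sense preserving
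(reversing) if the map
$$
\Sph^{n-1}\ni\zeta\mapsto h(x+R\zeta)-h(x)
$$
has degree $1$ (respectively $-1$) whenever $\overline{\B}(x,R)$ lies in the
domain of $h$. These signs multiply under composition, and for a linear map the
sign is that of the determinant.

Let $S$ and $T$ be oriented spheres of dimensions $p$ and $q$. If
$\alpha:S\to\R^n$ and $\beta:T\to\R^n$ are continuous and have disjoint images,
their \emph{linking number} $\ell(\alpha,\beta)$ is the degree of
$$
S\times T\ni(x,y)\mapsto\alpha(x)-\beta(y).
$$
For spheres in $\R^n$ we write $S$ in place of the inclusion map and $u(S)$ in
place of $u|_S$.

The next lemma is well known, and the homotopy in its proof is the one used in
\cite[Section~2.5]{GH}, see also \cite{HM}.

\begin{lemma}
\label{L:inv}
Let $h$ be a sense reversing homeomorphism defined on $\B_{2R}$. If $\alpha$ and
$\beta$ have disjoint images contained in $\B_R$, then
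$\ell(h\circ\alpha,h\circ\beta)=-\ell(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Put $z=z(x,y)=\alpha(x)-\beta(y)\in\B_{2R}\setminus\{0\}$. The homotopy
$$
h\big(\alpha(x)-t\beta(y)\big)-h\big((1-t)\beta(y)\big),\qquad 0\leq t\leq 1,
$$
omits $0$, since $h$ is injective and its two arguments differ by $z$. It joins
$h(\alpha(x))-h(\beta(y))$ to $h(z)-h(0)$. Now slide $z$ radially to $Rz/|z|$.
We arrive at the composition of $z/|z|$, which has degree $\ell(\alpha,\beta)$,
with $\zeta\mapsto h(R\zeta)-h(0)$, which has degree $-1$.
\end{proof}

\subsection{Translates of linked spheres}
\label{S:translates}

Given a $(p+1)$-dimensional subspace $V\subset\R^n$, choose a unit vector
$e\in V$ and orient in any way the spheres
$$
S=\{x\in V:\ |x|=1\},\qquad T=\{y\in\R e\oplus V^\perp:\ |y-e|=1\}.
$$
Their dimensions are $p$ and $q$. A point of $T$ has the form $y=(1+s)e+\eta$
with $\eta\in V^\perp$ and $s^2+|\eta|^2=1$, so for $x\in S$ we have
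$$
|x-y|^2=|x-(1+s)e|^2+|\eta|^2\geq s^2+|\eta|^2=1 .
$$
The vector $x-y$ is a positive multiple of $e$ only for $(x,y)=(e,0)$. At this
point the derivative of $(x-y)/|x-y|$ is the isomorphism
$(\xi,\eta)\mapsto\xi-\eta$ of $(V\cap e^\perp)\times V^\perp$ onto $e^\perp$.
Therefore $\ell(S,T)=\pm1$.

Let $S_a=S+a$, $T_b=T+b$ and $P=\B_{1/4}\times\B_{1/4}$. For $(a,b)\in P$ the
spheres $S_a$ and $T_b$ lie in $\B_3$, and
\begin{equation}
\label{eq:dist}
\tfrac12<|x-y|<4\qquad\text{for } x\in S_a,\ y\in T_b .
\end{equation}
By homotopy invariance, $\ell(S_a,T_b)=\ell(S,T)$.

\begin{lemma}
\label{L:null}
If $K\subset\R^n$ and $\cH^{p+1}(K)=0$, then $K\cap T_b=\varnothing$ for almost
every $b\in\R^n$.
\end{lemma}

\begin{proof}
Cover $K$ by balls $\B(z_i,r_i)$ with $r_i\leq1$ and $\sum_i r_i^{p+1}<\eps$.
If $T_b$ meets $\B(z_i,r_i)$, then $b$ lies in the $r_i$-neighborhood of the
$q$-sphere $z_i-T$. This neighborhood has measure at most
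$Cr_i^{n-q}=Cr_i^{p+1}$, so the exceptional $b$ lie in a set of measure at
most $C\eps$.
\end{proof}

For a continuous map $u\in W^{1,k}(\B_3,\R^n)$ define
$$
\cE_k(u)=\int_{\{x\in\B_3:\ |u(x)-x|>1/4\}}(1+|Du|)^k\,dx .
$$
The following estimate is the heart of the proof.

\begin{proposition}
\label{P:main}
Let $u$ and $v$ be continuous maps from a neighborhood of $\overline{\B}_3$ to
$\R^n$, of class $W^{1,p}$ and $W^{1,q}$ respectively. Then the sets
\begin{align*}
X(u)&=\{(a,b)\in P:\ u(S_a)\cap T_b=\varnothing,\
       \ell(u(S_a),T_b)\neq\ell(S,T)\},\\
Y(v)&=\{(a,b)\in P:\ S_a\cap v(T_b)=\varnothing,\
       \ell(S_a,v(T_b))\neq\ell(S,T)\}
\end{align*}
satisfy $|X(u)|\leq C\cE_p(u)$ and $|Y(v)|\leq C\cE_q(v)$.
\end{proposition}

\begin{proof}
Both sets are open, since the degree is stable under small perturbations. We
estimate $X(u)$. The argument for $Y(v)$ is the same, with the roles of the two
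spheres exchanged.

Assume first that $u$ is smooth, and put $w(x)=u(x)-x$. Fix $a\in\B_{1/4}$ and
consider the following map on an $n$-dimensional manifold:
$$
H:S_a\times T\times[0,1]\to\R^n,\qquad H(x,y,t)=x+tw(x)-y .
$$
If $(a,b)\in X(u)$, then the homotopy $x+tw(x)$ from $S_a$ to $u(S_a)$ changes
the linking number with $T_b$, so it meets $T_b$. This means that $b=H(x,y,t)$
for some $(x,y,t)$. Since $t|w(x)|=|x-(y+b)|$, it follows from \eqref{eq:dist}
that $b\in H(G)$, where
$$
G=\{(x,y,t):\ \tfrac12<t|w(x)|<4\}.
$$
Along unit tangent vectors, the $p$ derivatives of $H$ in $x$ have length at
most $1+|Du(x)|$, the $q$ derivatives in $y$ have length $1$, and
$\partial_tH=w(x)$. Hadamard's inequality gives
$$
|J_H|\leq(1+|Du(x)|)^p\,|w(x)| .
$$
For fixed $(x,y)$, the set of $t$ with $(x,y,t)\in G$ is empty unless
$|w(x)|>1/2$, and then its length is at most $4/|w(x)|$. Thus the factor
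$|w(x)|$ cancels when we integrate in $t$, and the area formula yields
$$
|\{b:(a,b)\in X(u)\}|\leq|H(G)|\leq\int_G|J_H|
\leq4\cH^q(T)\int_{S_a\cap\{|w|>1/2\}}(1+|Du|)^p\,d\cH^p .
$$
For any Borel function $\theta\geq0$, Fubini's theorem shows that
$$
\int_{\B_{1/4}}\int_{S_a}\theta\,d\cH^p\,da
=\int_S\int_{\B_{1/4}}\theta(x+a)\,da\,d\cH^p(x)
\leq\cH^p(S)\int_{\B_3}\theta\,dx .
$$
Integrating in $a$, we therefore obtain
\begin{equation}
\label{eq:smooth}
|X(u)|\leq C\int_{\{x\in\B_3:\ |u(x)-x|>1/2\}}(1+|Du|)^p\,dx .
\end{equation}

In the general case, mollify $u$ to get smooth maps $u_j$ that converge to $u$
uniformly on $\overline{\B}_3$ and in $W^{1,p}(\B_3,\R^n)$. If $(a,b)\in X(u)$,
then $u(S_a)$ is at a positive distance from $T_b$, so $(a,b)\in X(u_j)$ for all
large $j$. Also, for large $j$ the set $\{x\in\B_3:|u_j(x)-x|>1/2\}$ is
contained in $A=\{x\in\B_3:|u(x)-x|>1/4\}$. By Fatou's lemma and
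\eqref{eq:smooth},
\[
|X(u)|\leq\liminf_{j\to\infty}|X(u_j)|
\leq C\lim_{j\to\infty}\int_A(1+|Du_j|)^p\,dx=C\cE_p(u).\qedhere
\]
\end{proof}

\subsection{Blow-up}

We recall two textbook facts, see \cite[Sections~4.2 and~6.6]{EG}. First, the
weak derivatives of two $W^{1,1}_{\rm loc}$ maps agree a.e.\ on the set where
the maps agree. Second, if $f\in W^{1,1}_{\rm loc}(\Omega,\R^n)$, $B$ is a ball
compactly contained in $\Omega$ and $\eps>0$, then there is
$\phi\in C^1(\R^n,\R^n)$ such that $|\{x\in B:f(x)\neq\phi(x)\}|<\eps$.

\begin{lemma}
\label{L:blow}
Let $f\in W^{1,p}_{\rm loc}(\Omega,\R^n)$ be a homeomorphism whose inverse $g$
belongs to $W^{1,q}_{\rm loc}(f(\Omega),\R^n)$, and suppose that
$|\{J_f<0\}|>0$. Then $|\{J_g<0\}|>0$. Moreover, there are $x_o\in\Omega$ and a
linear map $L$ with $\det L<0$ such that the homeomorphisms
$$
u_r(x)=L^{-1}\,\frac{f(x_o+rx)-f(x_o)}{r}
$$
satisfy $\cE_p(u_r)\to0$ and $\cE_q(u_r^{-1})\to0$ as $r\to0^+$.
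\end{lemma}

\begin{proof}
The two facts above provide a $C^1$ map $\phi$ and a compact set
$E\subset\Omega$ with $|E|>0$, on which $f=\phi$ and $J_\phi<0$. By the inverse
function theorem we may shrink $E$ so that $\phi$ is a diffeomorphism on a
neighborhood of $E$. Call its inverse $\psi$. The set $F=f(E)=\phi(E)$ has
positive measure and $g=\psi$ on $F$. Hence $J_g=J_\psi<0$ a.e.\ in $F$.

Apply the Lebesgue differentiation theorem to the functions
$(1+|Df|)^p\chi_{\Omega\setminus E}$ and
$(1+|Dg|)^q\chi_{f(\Omega)\setminus F}$. For a.e.\ $x_o\in E$ and
a.e.\ $y_o\in F$ it gives
\begin{equation}
\label{eq:leb}
\int_{\B(x_o,r)\setminus E}(1+|Df|)^p=o(r^n),\qquad
\int_{\B(y_o,r)\setminus F}(1+|Dg|)^q=o(r^n).
\end{equation}
Since $\psi$ maps null sets to null sets, we can choose such points with
$y_o=f(x_o)$. Translate so that $x_o=y_o=0$, and let $L=D\phi(0)$. Then
$$
u_r(x)=L^{-1}f(rx)/r,\qquad u_r^{-1}(y)=g(rLy)/r,
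$$
and for small $r$ both maps are defined near $\overline{\B}_3$.

As $r\to0^+$, we have $L^{-1}\phi(rx)/r\to x$ and $\psi(rLy)/r\to y$ uniformly
on $\B_3$. So for small $r$ and $x,y\in\B_3$, the inequality $|u_r(x)-x|>1/4$
forces $rx\notin E$, and $|u_r^{-1}(y)-y|>1/4$ forces $rLy\notin F$. A linear
change of variables now gives
$$
\cE_p(u_r)\leq\frac{C}{r^n}\int_{\B_{3r}\setminus E}(1+|Df|)^p,\qquad
\cE_q(u_r^{-1})\leq\frac{C}{r^n}\int_{\B_{3|L|r}\setminus F}(1+|Dg|)^q,
$$
with $C=C(n,L)$. Both bounds tend to zero by \eqref{eq:leb}.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{S:proof}

Suppose that $|\{J_f<0\}|>0$. By Lemma~\ref{L:blow} the same is true of
$f^{-1}$, which is also sense preserving. We will use nothing about the positive
integers $p$ and $q$ except that $p+q=n-1$. Exchanging $(f,p)$ with $(f^{-1},q)$
if necessary, we may thus assume that (a) holds.

By (a) and Fubini's theorem, there is a $(p+1)$-dimensional subspace $V$ whose
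unit sphere $S$ has the following property for almost every $r>0$:
\begin{equation}
\label{eq:radius}
\cH^{p+1}(f(c+rS))=0\qquad
\text{for a.e.\ $c\in\R^n$ such that $c+rS\subset\Omega$.}
\end{equation}
We use the spheres of Section~\ref{S:translates} associated with this $V$.

Take $x_o$, $L$ and $u_r$ from Lemma~\ref{L:blow}. We may assume that
$x_o=f(x_o)=0$, and we fix $\rho>0$ with $\B_{2\rho}\subset\Omega$. Choose $r$
satisfying \eqref{eq:radius} and so small that the maps $u=u_r$ and $v=u_r^{-1}$
are defined near $\overline{\B}_3$ and
\begin{equation}
\label{eq:choice}
|X(u)|+|Y(v)|<|P|,\qquad \B_3\cup v(\B_3)\subset\B_{\rho/r}.
\end{equation}
The inequality can be achieved by Proposition~\ref{P:main} and
Lemma~\ref{L:blow}. The inclusion holds for small $r$ because
$r\,v(\B_3)=f^{-1}(rL\B_3)$ and $f^{-1}$ is continuous at $0$. Note that $u$ is
defined on $\B_{2\rho/r}$, and that it is sense reversing, since $\det L<0$.

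The set $u(S_a)$ is a linear image of $f(ra+rS)$, so by \eqref{eq:radius} it is
$\cH^{p+1}$-null for a.e.\ $a\in\B_{1/4}$. The condition
\begin{equation}
\label{eq:disj}
u(S_a)\cap T_b=\varnothing
\end{equation}
defines an open subset of $P$, which has full measure by Lemma~\ref{L:null} and
Fubini's theorem. By \eqref{eq:choice}, this subset contains a point $(a,b)$
that lies neither in $X(u)$ nor in $Y(v)$. Since $v=u^{-1}$, \eqref{eq:disj}
also says that $S_a\cap v(T_b)=\varnothing$. Consequently,
$$
\ell(S,T)=\ell(u(S_a),T_b)=-\ell(S_a,v(T_b))=-\ell(S,T),
$$
where the middle equality is Lemma~\ref{L:inv} with $h=u$ and $R=\rho/r$. This
contradicts $\ell(S,T)=\pm1$, and the theorem is proved. \qed

\begin{remark}
Conditions (a) and (b) served only to ensure \eqref{eq:disj} for almost every
$(a,b)$. They can therefore be replaced by the assumption that the graph of $f$
is $\cH^{n+1}$-null. Indeed, the graph $\Gamma$ of $u$ is then $\cH^{n+1}$-null
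as well, and the pairs that violate \eqref{eq:disj} lie in
$\Gamma-(S\times T)\subset\R^{2n}$. For $0<s\leq1$ the $s$-neighborhood of the
$(n-1)$-manifold $S\times T$ has measure at most $Cs^{n+1}$, so the covering
argument of Lemma~\ref{L:null} shows that these pairs form a null set. The
argument still needs the Sobolev regularity of $f^{-1}$, and it does not
settle Question~\ref{Q}.
\end{remark}

\end{document}
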